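\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,esint}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbf M}
\newcommand{\leb}{\mathcal L}
\newcommand{\bX}{\overline X}
\newcommand{\dF}{d_{\mathcal F}}
\newcommand{\bb}[1]{\llbracket #1\rrbracket}
\newcommand{\on}{\mathbin{\llcorner}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spt}{spt}

\title[Rigidity and stability of minimal fillings]{Filling rigidity in normed spaces and sharp filling stability of convex bodies}
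\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the finite-dimensional normed spaces whose convex bodies are the unique fillings of least Ambrosio--Kirchheim mass among integral current spaces. They are exactly those whose norm cannot be enlarged without increasing Gromov's mass$*$. In the plane these are the Radon norms, whereas for Hausdorff measure every normed plane is rigid. For Euclidean convex bodies we make rigidity quantitative. A filling with mass excess $\delta$ is within flat distance $O(\delta^{1/n})$ of the body when the boundaries are identified. Its intrinsic flat distance to the body is $O(\delta^{\min\{1/2,\,2/(n+1)\}})$, up to a logarithm when $n=3$. All these exponents are optimal.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of main results}
Gromov's filling problem \cite{Gro} asks how small the volume of a space can be when the distances between its boundary points are prescribed. Flat regions are the basic test case. Burago--Ivanov \cite{BI10} showed that they, and all nearby Riemannian metrics, are the unique minimizers among Riemannian manifolds. Limits of minimizing sequences, however, are integral current spaces in the sense of Sormani--Wenger \cite{SW}. Their tangent spaces are normed, so they carry several competing notions of volume.

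Throughout, $V=(\R^n,\|\cdot\|)$ is a normed space with $n\ge2$. A \emph{domain} $C\subset V$ is the closure of a nonempty bounded open set with Lipschitz boundary, for instance a convex body. A \emph{filling} of $\partial C$ is an $n$-dimensional integral current space $X$ with an isometric embedding $\iota$ of $(\partial C,\|\cdot\|)$ into the completion $\bX$ such that $\iota_\#\bb{\partial C}=\partial\bb X$. We call it \emph{standard} if $\iota$ extends to an isometry $C\to X$.

Basso, Creutz and Soultanis \cite[Theorem 1.1]{BCS} proved that for a Euclidean convex body only the standard filling minimizes the inscribed Riemannian mass. They left open the same statement for the smaller Ambrosio--Kirchheim mass $\M$, and Jiang \cite{Jia} recently proved it for compact fillings. For the maximum norm it is false, see Z\"ust \cite[Section 3]{Zus26} and compare \cite[Section 8]{BCS}. Our first theorem settles the question for every norm, and assumes neither compactness of $X$ nor convexity of $C$.

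On $V$, the mass $\M$ is given by Gromov's mass$*$ volume. We call $V$ \emph{maximal} if no other norm $\|\cdot\|'\ge\|\cdot\|$ on $\R^n$ has the same mass$*$ volume.

\begin{theorem}\label{thm:A}
Let $C\subset V$ be a domain. Every filling $X$ of $\partial C$ satisfies $\M(\bb X)\ge\M(\bb C)$, and the following are equivalent.
\begin{enumerate}
\item Every filling $X$ of $\partial C$ with $\M(\bb X)=\M(\bb C)$ is standard.
\item $V$ is maximal.
\end{enumerate}
\end{theorem}

The inequality is known, see \cite[Lemma 6.1 and Section 8]{BCS}. Euclidean space is maximal, so Theorem~\ref{thm:A} contains the two rigidity theorems above. There are non-Euclidean maximal spaces in every dimension, and the maximal planes are exactly the Radon planes (Example~\ref{ex:max}).

In \cite[Section 8]{BCS} the Busemann mass $\M^b$, which is Hausdorff measure counted with multiplicity, is suggested as a candidate for rigidity in all normed spaces. We confirm this in dimension two.

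\begin{theorem}\label{thm:B}
Let $C$ be a domain in an arbitrary normed plane. Every filling $X$ of $\partial C$ satisfies $\M^b(\bb X)\ge\mathcal H^2(C)$, with equality if and only if $X$ is standard.
\end{theorem}

Here the new part is the equality case. The inequality is essentially the minimality of planes due to Burago--Ivanov \cite{BI12}; see \cite{IMV} for metric discs.

Our last result concerns fillings that are only almost minimal. Let $\dF$ be the intrinsic flat distance. Since rigidity is a statement about extending $\iota$, we also use the distance $\dF^\partial\ge\dF$, in which the embeddings of $\bX$ and $C$ into a common space are required to agree on $\partial C$. Put $\omega(0)=0$ and
\[
\omega(\delta)=\begin{cases}\delta^{1/2}&n=2,\\ \delta^{1/2}|\log\delta|&n=3,\\ \delta^{2/(n+1)}&n\ge4.\end{cases}
\]

\begin{theorem}\label{thm:C}
For every convex body $C$ in Euclidean $\R^n$ there is a constant $c$ with the following property. If $X$ is a filling of $\partial C$ and $\delta=\M(\bb X)-\leb^n(C)\le\frac12$, then
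\[
\dF^\partial(X,C)\le c\,\delta^{1/n}\qquad\text{and}\qquad \dF(X,C)\le c\,\omega(\delta).
\]
For every $C$ both bounds have the optimal order as $\delta\to0$, except possibly for the logarithm in $\omega$ when $n=3$.
\end{theorem}

No bound on the diameter or the topology of $X$ is needed. In contrast to the stability results in \cite{AP} and \cite[Section 7]{BCS}, no $1$-Lipschitz map from $X$ to the model space is assumed. We know of no earlier rate in this setting, even for Riemannian fillings.

\subsection{Strategy of proof}
We extend each linear functional $\xi$ from $\partial C$ to a function $f_\xi$ on $X$ with the same Lipschitz constant. The task is to show that $f_\xi(x)$ is linear in $\xi$. For Euclidean bodies Jiang \cite{Jia} does this by proving a quadratic angular estimate and iterating it along rotations. Lemma~\ref{lem:angle} is a version of that estimate for any norm and with an error term, and Jiang's iteration reappears at the start of Lemma~\ref{lem:linear}.

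A general norm has no rotations. We show instead that, in a minimal filling, the gradient map $x\mapsto\nabla_\xi f_\xi(x)$ is volume preserving for almost every $\xi$. This forces equality in the Poincar\'e inequality on the sphere of directions, and hence linearity. The resulting $1$-Lipschitz map is inverted by viewing zero-dimensional slices as $BV$ functions, an idea of \cite[Section 7]{AK} that Z\"ust \cite{Zus23} applied to Lipschitz-volume rigidity. For Theorem~\ref{thm:C} we smooth these slices and estimate distances along random broken lines.

\subsection{Organization}
Section~\ref{sec:pre} fixes notation and Section~\ref{sec:adm} contains the estimates common to all three theorems. The theorems are proved in Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C}. Section~\ref{sec:ex} shows that the exponents are optimal and states what remains open.

\section{Preliminaries}\label{sec:pre}

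\subsection{Metric currents}
We use the currents of \cite{AK}, with the usual convention that mass measures are tight. Let $Z$ be a complete metric space and $T\in\mathbf I_n(Z)$. The flat norm $\mathcal F(T)$ is the infimum of $\M(U)+\M(W)$ over integral currents with $T=U+\partial W$. We need the following facts.

\begin{enumerate}
\item[(C1)] \cite[Theorem 3.5]{AK} The value $T(\psi,\pi_1,\dots,\pi_n)$ is defined for bounded Borel $\psi$ and is at most $\prod_i\Lip\pi_i\int|\psi|\,d\|T\|$. It is alternating in the $\pi_i$, obeys the product and chain rules, and is continuous under pointwise convergence of the $\pi_i$ with bounded Lipschitz constants. It vanishes if some $\pi_i$ is constant on $\{\psi\ne0\}$.
\item[(C2)] \cite[Theorems 5.6 and 5.7]{AK} For Lipschitz $\pi\colon Z\to\R^n$, almost every slice $S_y=\langle T,\pi,y\rangle$ is a finite integer combination of points of $\pi^{-1}(y)$. Moreover $\int\psi(y)S_y(g)\,dy=T(g\,\psi\circ\pi,\pi)$ and $\int\|S_y\|\,dy=\|T\on(1,\pi)\|$.
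\item[(C3)] \cite[Section 5]{AK} For Lipschitz $q\colon Z\to\R$ there is $s\in(1,2)$ such that $T\on\{q\le s\}$ is integral with boundary $(\partial T)\on\{q\le s\}+\Sigma$, where $\M(\Sigma)\le\Lip q\cdot\|T\|(\{q>1\})$.
\item[(C4)] If $Z$ is a Banach space, $\spt T$ is bounded and $\Phi\colon\spt T\to Z$ is Lipschitz, then
\[
\mathcal F(T-\Phi_\#T)\le c(n,\Lip\Phi)\int\|x-\Phi(x)\|\,d(\|T\|+\|\partial T\|).
\]
To see this, push the products $[0,1]\times T$ and $[0,1]\times\partial T$ of \cite[Section 2.3]{Wen} forward by the affine homotopy, whose speed at $x$ is $\|x-\Phi(x)\|$.
\end{enumerate}

An integral current space is a metric space $X$ with a current $\bb X\in\mathbf I_n(\bX)$ whose points of positive lower density are exactly the points of $X$. Thus $\bX=\spt\bb X$ is separable. The distance $\dF(X,C)$ is the infimum of $\mathcal F(\bb X-\bb C)$ over all isometric embeddings of $\bX$ and $C$ into a common complete space.

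\subsection{Volumes}
For a norm $\sigma$ on $\R^n$ with unit ball $B_\sigma$ and dual norm $\sigma^*$, the densities of the mass$*$ and Busemann volumes are
\[
\Jac^{m*}(\sigma)=\max_{\sigma^*(\xi_i)\le1}\det(\xi_1,\dots,\xi_n),\qquad
\Jac^b(\sigma)=\frac{\leb^n(B_{|\cdot|})}{\leb^n(B_\sigma)},
\]
where $|\cdot|$ is the Euclidean norm. Write an integral current as $T=\sum_i\varphi_{i\#}\bb{\theta_i}$, with bi-Lipschitz charts $\varphi_i$ on compact subsets of $\R^n$ that have disjoint images. Then
\[
\|T\|^\bullet=\sum_i\varphi_{i\#}\big(|\theta_i|\Jac^\bullet(\operatorname{md}\varphi_i)\,\leb^n\big),
\]
where $\operatorname{md}$ is the metric differential. One has $\|T\|^{m*}=\|T\|$, and $\M^b(T)$ is the total mass of $\|T\|^b$; see \cite[Section 2.5]{BCS}.

\subsection{Fillings}\label{sec:fill}
Let $B$ and $B^*$ be the unit balls of $V$ and $V^*$. After scaling we assume $C\subset B$. Given a filling $X$, we write $T=\bb X$ and regard $\partial C$ as a subset of $\bX$. An $n$-cycle of finite mass in $\R^n$ is zero, so
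\begin{equation}\label{eq:degree}
F_\#T=\bb C\quad\text{for every Lipschitz $F\colon\bX\to V$ with $F|_{\partial C}=\mathrm{id}$.}
\end{equation}
Let $Y$ be the space obtained by gluing $\bX$ and $V\setminus\operatorname{int}C$ along $\partial C$. Both pieces embed isometrically in $Y$.

For $\xi\in V^*$ and $x\in\bX$ put
\[
f^+_\xi(x)=\min_{p\in\partial C}\big(\xi(p)+\|\xi\|\,d(p,x)\big),\qquad f_\xi=\tfrac12(f^+_\xi-f^+_{-\xi}).
\]
Then $f_\xi$ is $\|\xi\|$-Lipschitz, equals $\xi$ on $\partial C$, and satisfies $|f_\xi|\le\|\xi\|$. For fixed $x$ it is Lipschitz in $\xi$, and $f_{t\xi}=tf_\xi$ for all $t\in\R$.

Most of our examples come from one construction. Let $d'$ be a metric on $C$ that is bi-Lipschitz equivalent to the norm distance and at least as large. Put
\[
d(x,y)=\min\Big\{d'(x,y),\ \min_{p,q\in\partial C}\big(d'(x,p)+\|p-q\|+d'(q,y)\big)\Big\}.
\]
Two boundary shortcuts in a chain can be merged into one, so $d$ is a metric. It lies between the norm distance and $d'$, equals the former on $\partial C$, and equals the latter near each interior point. Hence $X(d')=(C,d,\bb C)$ is a filling of $\partial C$.

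\section{Admissible directions}\label{sec:adm}

Fix a filling $X$ of $\partial C$ and a finite Borel measure $\mu$ on $\bX$ with the same null sets as $\|T\|$. Put $\delta=\mu(\bX)-\leb^n(C)$.

\begin{definition}
A unit vector $u\in V$ is \emph{admissible} if there are $\eta_2,\dots,\eta_n\in V^*$ with $\det(\xi,\eta_2,\dots,\eta_n)=\xi(u)$ for all $\xi\in V^*$, and bounded Lipschitz extensions $h_i\colon\bX\to\R$ of $\eta_i|_{\partial C}$, such that $N(\psi,g)=T(\psi,g,h_2,\dots,h_n)$ satisfies
\begin{equation}\label{eq:adm}
|N(\psi,g)|\le\Lip g\int|\psi|\,d\mu
\end{equation}
for all bounded Borel $\psi$ and Lipschitz $g$.
\end{definition}

Fix such data for the rest of this section. Choose $\eta_1$ with $\|\eta_1\|=\eta_1(u)=1$ and put $h_1=f_{\eta_1}$. Then $\det(\eta_1,\dots,\eta_n)=1$ and $\eta_i(u)=0$ for $i\ge2$. The \emph{associated map} $F\colon\bX\to V$ is defined by $\eta_i\circ F=h_i$. By \eqref{eq:degree} and \eqref{eq:adm}, every bounded Borel $\psi\ge0$ satisfies $\int_C\psi=N(\psi\circ F,h_1)\le\int\psi\circ F\,d\mu$. Therefore
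\begin{equation}\label{eq:m}
F_\#\mu=\leb^n\on C+m,\qquad m\ge0,\qquad m(V)=\delta.
\end{equation}
In particular $\delta\ge0$.

\begin{lemma}\label{lem:angle}
The continuous nonnegative function
\[
e=\max_{\|\xi\|=1}\big(|f_\xi-\xi\circ F|-2(1-\xi(u))\big)
\]
satisfies $\int e\,d\mu\le(10+2\sup\|F\|)\,\delta$.
\end{lemma}

\begin{proof}
For Lipschitz $g$ define $\dot g\in L^\infty(\mu)$ by $N(\psi,g)=\int\psi\dot g\,d\mu$. Then $|\dot g|\le\Lip g$, and $\dot h_i=0$ for $i\ge2$. The function $J=\dot h_1$ satisfies $J\le1$ and $\int(1-J)\,d\mu=\delta$. For $\|\xi\|=1$ put
\[
a_\xi=1-\xi(u)\in[0,2],\qquad w_\xi=f_\xi-\xi\circ F-a_\xi h_1 .
\]
Since $\xi\circ F-\xi(u)h_1$ is a linear combination of $h_2,\dots,h_n$, we have $\dot w_\xi=\dot f_\xi-J\le1-J$. Consider the bounded Lipschitz functions
\[
E_+=\max_\xi(w_\xi-a_\xi),\qquad E_-=\min_\xi(w_\xi+a_\xi).
\]
Taking $\xi=\eta_1$ shows that $E_-\le0\le E_+$. On $\partial C$ we have $|w_\xi|\le a_\xi$, so $E_\pm$ vanish there. By (C1), the inequality $\dot g\le1-J$ is preserved under finite maxima and minima, and under pointwise limits with bounded Lipschitz constants. Hence $\dot E_\pm\le1-J$.

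Since $E_\pm$ vanish on $\spt\partial T$, we have $N(1,E_\pm(h_1\mp1))=0$. The product rule and $|h_1|\le1$ give
\[
\pm\int E_\pm J\,d\mu=\int(1\mp h_1)\dot E_\pm\,d\mu\le2\delta .
\]
Thus $E=E_+-E_-$ satisfies $\int E\,d\mu\le4\delta+\delta\sup E$, and $\sup E\le6+2\sup\|F\|$. Finally $|f_\xi-\xi\circ F|\le|w_\xi|+a_\xi\le E+2a_\xi$, so $e\le E$.
\end{proof}

For a bounded $1$-Lipschitz function $g\colon Y\to\R$, define $\bar g\in L^1_{\rm loc}(V)$ by
\begin{equation}\label{eq:gbar}
\int\bar g\,\psi=T(g\,\psi\circ F,h_1,\dots,h_n)+\int_{V\setminus C}g\,\psi,\qquad\psi\in C_c^\infty(V).
\end{equation}
This function exists by (C2). Since $T$ is alternating, it depends only on $g$ and $F$.

\begin{lemma}\label{lem:BV}
The following hold.
\begin{enumerate}
\item For every such $g$, the distribution $\partial_u\bar g$ is a measure with $|\partial_u\bar g|\le\leb^n+m$.
\item There are a Borel set $A\subset C$ and a Borel map $G\colon A\to\bX$ such that $F\circ G=\mathrm{id}_A$, such that $\bar g=g\circ G$ almost everywhere on $A$ for every $g$, and such that $\mu-G_\#(\leb^n\on A)$ is a nonnegative measure of mass at most $2\delta$.
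\end{enumerate}
\end{lemma}

\begin{proof}
The chain rule gives $\int\bar g\,\partial_u\psi=N(g,\psi\circ F)+\int_{V\setminus C}g\,\partial_u\psi$. By the product rule and Stokes' theorem,
\[
N(g,\psi\circ F)+N(\psi\circ F,g)=\bb{\partial C}(g\psi,\eta_2,\dots,\eta_n)=-\int_{V\setminus C}\partial_u(g\psi).
\]
Hence $\int\bar g\,\partial_u\psi=-N(\psi\circ F,g)-\int_{V\setminus C}\psi\,\partial_ug$, and (1) follows from \eqref{eq:adm} and \eqref{eq:m}.

The slices $S_y=\langle T,F,y\rangle$ satisfy $\int\|S_y\|\,dy\le\mu$ by (C2) and \eqref{eq:adm}. For almost every $y\in C$ we have $\bar g(y)=S_y(g)$, and $S_y(1)=1$ by \eqref{eq:degree}. So $\M(S_y)$ is a positive integer, and $A=\{y\in C:\M(S_y)=1\}$ satisfies $\leb^n(C\setminus A)\le\delta$. For $y\in A$ the slice is a single point $G(y)\in F^{-1}(y)$ with multiplicity one. After discarding a null set from $A$, this proves (2).
\end{proof}

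\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\subsection{A rigidity criterion}

\begin{proposition}\label{prop:rigid}
Let $\mu$ be as in Section~\ref{sec:adm}. If $\delta=0$ and every exposed point of $B$ is admissible, then $X$ is standard.
\end{proposition}

\begin{proof}
Choose an associated map $F_u$ for each exposed point $u$. Since $\mu$ has full support, Lemma~\ref{lem:angle} and homogeneity give
\begin{equation}\label{eq:jet}
|f_\eta(x)-\eta(F_u(x))|\le2(\|\eta\|-\eta(u))\qquad\text{for all }x\in\bX,\ \eta\in V^*.
\end{equation}
The dual norm is differentiable at almost every $\xi$, and its gradients at points of differentiability are exactly the exposed points of $B$. If $u$ is its gradient at $\xi$, then the right side of \eqref{eq:jet} is $o(|\eta-\xi|)$. So for every $x$ the function $\phi_x(\eta)=f_\eta(x)$ is differentiable at $\xi$, and
\begin{equation}\label{eq:grad}
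\nabla\phi_x(\xi)=F_u(x).
\end{equation}
By \eqref{eq:m}, $F_{u\#}\mu=\leb^n\on C$. Integrating over the Euclidean unit sphere of $V^*=\R^n$, we obtain
\begin{equation}\label{eq:poincare}
\int_{\bX}\int_{S^{n-1}}\big(|\nabla\phi_x|^2-n\phi_x^2\big)\,d\xi\,d\mu(x)
=\int_C\int_{S^{n-1}}\big(|y|^2-n\,\xi(y)^2\big)\,d\xi\,dy=0 .
\end{equation}
By homogeneity the integrand on the left is $|\nabla_{S^{n-1}}\phi_x|^2-(n-1)\phi_x^2$. The function $\phi_x$ is Lipschitz and odd. By the Poincar\'e inequality on $S^{n-1}$, the inner integral on the left of \eqref{eq:poincare} is therefore nonnegative, and it vanishes only if $\phi_x$ is linear. Hence $\phi_x$ is linear for almost every $x$, and by continuity for every $x$.

Write $f_\xi=\xi\circ F$. Then $F\colon\bX\to V$ is $1$-Lipschitz, and \eqref{eq:grad} shows that $F_u=F$ for every exposed $u$. Let $g\colon Y\to\R$ be bounded and $1$-Lipschitz. By Lemma~\ref{lem:BV}(1), $|\partial_u\bar g|\le1$ for all exposed $u$. Since $B$ is the closed convex hull of its exposed points, $\bar g$ has a $1$-Lipschitz representative on $V$. By Lemma~\ref{lem:BV}(2), $g=\bar g\circ F$ holds $\mu$-almost everywhere, hence on all of $\bX$.

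Taking for $g$ truncated distance functions gives $d(x,x')\le\|F(x)-F(x')\|$. So $F$ is an isometric embedding. Its image is closed and therefore equals $\spt F_\#\mu=C$. Finally $F_\#T=\bb C$ has positive lower density at every point of $C$. Thus $X=\bX$, and $F^{-1}$ is the required extension of $\iota$.
\end{proof}

\subsection{Maximal norms}
Choose coordinates in which $\Jac^{m*}(\|\cdot\|)=1$, so that $\M(\bb C)=\leb^n(C)$. Let $U$ be the set of $u\in V$ for which there are $\eta_2,\dots,\eta_n\in B^*$ with $\det(\xi,\eta_2,\dots,\eta_n)=\xi(u)$ for all $\xi$. It is a compact symmetric subset of $B$ and contains a unit vector.

\begin{lemma}\label{lem:max}
$V$ is maximal if and only if $B=\conv U$.
\end{lemma}

\begin{proof}
Let a larger norm have the same mass$*$. Every $\xi$ in its dual unit ball satisfies $|\xi|\le1$ on $U$. If $B=\conv U$, this gives $\xi\in B^*$, so the two norms agree.

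If $B\ne\conv U$, there is $\xi\notin B^*$ with $|\xi|\le1$ on $U$. The maximum of the determinant on $\conv(B^*\cup\{\pm\xi\})$ is attained on $B^*\cup\{\pm\xi\}$, with $\pm\xi$ used at most once. It therefore equals $1$. This convex hull is the dual unit ball of a larger norm with the same mass$*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\mu=\|T\|$. Every unit vector in $U$ is admissible, by (C1) with $h_i=f_{\eta_i}$. So \eqref{eq:m} gives the inequality. If $V$ is maximal, then $U$ contains all extreme points of $B$ by Lemma~\ref{lem:max}, and Proposition~\ref{prop:rigid} gives (1).

If $V$ is not maximal, let $d'$ be the distance of a different, larger norm with the same mass$*$. By monotonicity of mass, the filling $X(d')$ of Section~\ref{sec:fill} has mass $\M(\bb C)$. The identity $X(d')\to C$ is $1$-Lipschitz and onto, but is not an isometry. A surjective $1$-Lipschitz self-map of a compact metric space is an isometry \cite[Theorem 1.6.15]{BBI}. Hence $X(d')$ is not isometric to $C$ at all.
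\end{proof}

\begin{example}\label{ex:max}
Euclidean space is maximal by Hadamard's inequality, as observed in \cite{Zus23}. For $n=2$ the set $U$ is $B^*$ turned by a right angle, and $B=U$ is a standard description of Radon norms \cite{MS}.

For a polyhedral example in any dimension, let $\|y\|=\max_{0\le i,j\le n}|y_i-y_j|$, where $y_0=0$. The determinant of $n$ of the functionals $y_i-y_j$ is $\pm1$ if the edges $ij$ form a spanning tree of $\{0,\dots,n\}$, and is $0$ otherwise. The extreme points of $B$ are the vectors $\pm\mathbf 1_S$ with $\emptyset\ne S\subset\{1,\dots,n\}$. Choosing spanning trees of $S$ and of $\{0,\dots,n\}\setminus S$ shows that $\pm\mathbf 1_S\in U$. So this norm is maximal.
\end{example}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

We use a continuous form of the calibration of \cite{BI12}, phrased with zonoids as in \cite{Ber}. Its equality case will supply the hypothesis of Proposition~\ref{prop:rigid}.

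Choose coordinates with $\leb^2(B)=\pi$, so that $\mathcal H^2=\leb^2$ on $V$, and let $\mu=\|T\|^b$. Parametrize $\partial B$ by a Lipschitz curve $u$ with $\det(u,u')=1$ almost everywhere. Then $u(t+\pi)=-u(t)$. The functional $\xi_t=\det(\cdot,u'(t))$ supports $B$ at $u(t)$ and has norm one. The functional $\eta_t=\det(u(t),\cdot)$ satisfies
\[
\det(\xi,\eta_t)=\xi(u(t)),\qquad \eta_t=\frac12\int_t^{t+\pi}\xi_s\,ds .
\]
So $h_t=\frac12\int_t^{t+\pi}f_{\xi_s}\,ds$ is a bounded Lipschitz extension of $\eta_t|_{\partial C}$, and \eqref{eq:degree} gives
\begin{equation}\label{eq:cal}
\leb^2(C)=\frac1\pi\int_0^\pi T(1,f_{\xi_t},h_t)\,dt .
\end{equation}

Fix a chart $\varphi$ of $T$, with multiplicity $\theta$. Extend the functions $f_{\xi_s}\circ\varphi$, $0\le s<\pi$, to $\R^2$ by McShane's formula, and extend this family antiperiodically in $s$. By Fubini's theorem and dominated convergence, the following holds at almost every point $z$ of the chart. The metric differential $\sigma=\operatorname{md}\varphi_z$ is a norm, the differential $a_s=d(f_{\xi_s}\circ\varphi)_z$ exists and has $\sigma^*(a_s)\le1$ for almost every $s$, and
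\[
b_t:=d(h_t\circ\varphi)_z=\frac12\int_t^{t+\pi}a_s\,ds\qquad\text{for all }t.
\]
Write $a_s=\det(v_s,\cdot)$ and consider the zonoid
\[
Q=\Big\{\frac12\int_0^\pi\lambda(s)v_s\,ds:|\lambda|\le1\Big\}.
\]
Then $b_t=\det(w_t,\cdot)$ with $w_t\in Q$. The area of $Q$ and its mixed area with $B_\sigma$ are
\[
\leb^2(Q)=\frac12\int_0^\pi\!\!\int_0^\pi|\det(a_s,a_t)|\,ds\,dt,\qquad
\mathrm V(Q,B_\sigma)=\int_0^\pi\sigma^*(a_s)\,ds\le\pi,
\]
see \cite[Section 5.3]{Sch}. Minkowski's inequality \cite[Theorem 7.2.1]{Sch} states that $\leb^2(Q)\leb^2(B_\sigma)\le\mathrm V(Q,B_\sigma)^2$, with equality for bodies with interior only if they are homothetic. Hence
\begin{equation}\label{eq:mink}
\Big|\frac1\pi\int_0^\pi\det(a_t,b_t)\,dt\Big|\le\frac{\leb^2(Q)}\pi\le\frac\pi{\leb^2(B_\sigma)}=\Jac^b(\sigma).
\end{equation}
Multiply by $|\theta|$, integrate, and sum over the charts. With \eqref{eq:cal} this gives $\leb^2(C)\le\M^b(T)$.

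Suppose that equality holds. Then \eqref{eq:mink} consists of equalities almost everywhere on $\{\theta\ne0\}$. There $Q$ is homothetic to $B_\sigma$. Both are centred at the origin, and comparing areas gives $Q=\Jac^b(\sigma)B_\sigma$. Consequently, for every $t$ and every covector $a$,
\[
|\det(a,b_t)|=|a(w_t)|\le\sigma^*(a)\Jac^b(\sigma).
\]
With $a=d(g\circ\varphi)_z$ this yields $|T(\psi,g,h_t)|\le\Lip g\int|\psi|\,d\mu$. So every $u(t)$ is admissible, and $X$ is standard by Proposition~\ref{prop:rigid}. Conversely, a standard filling has $\M^b(T)=\mathcal H^2(C)$ by \eqref{eq:degree}. \qed

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

Now $V$ is Euclidean, $C\subset B$ is a convex body and $\mu=\|T\|$. The letter $c$ denotes positive constants that depend only on $C$. We prove the upper bounds here and their optimality in Section~\ref{sec:ex}. The case $\delta=0$ is covered by Theorem~\ref{thm:A}, and both distances are at most $2\leb^n(C)+\delta$. So we may assume that $\delta$ is positive and small.

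\subsection{Almost linearity}
We regard $\alpha\in SO(n)$ as a frame $(u_1,\dots,u_n)$. We use the Hilbert--Schmidt distance on $SO(n)$, and the invariant probability measures on $SO(n)$ and $S^{n-1}$. Put $F_\alpha=\sum_if_{u_i}u_i$, so that $|F_\alpha|\le\sqrt n$. Each $u_i$ is admissible with associated map $F_\alpha$: reorder the frame, and change the sign of another of its vectors if necessary. Let $m_\alpha$ be the measure in \eqref{eq:m}. By Lemma~\ref{lem:angle},
\begin{equation}\label{eq:e}
e_\alpha=\max_{i,\ |\xi|=1}\big(|f_\xi-\langle\xi,F_\alpha\rangle|-|\xi-u_i|^2\big)
\quad\text{satisfies}\quad\int e_\alpha\,d\mu\le c\delta .
\end{equation}
Inserting the vectors of a second frame $\beta$ for $\xi$ gives
\begin{equation}\label{eq:frames}
|F_\alpha-F_\beta|\le|\alpha-\beta|^2+ne_\alpha .
\end{equation}
Let $F$ be the map of the standard frame, and put
\[
R(x)=\max_{|\xi|=1}|f_\xi(x)-\langle\xi,F(x)\rangle| .
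\]
Then $R=0$ on $\partial C$, and
\begin{equation}\label{eq:lower}
|F_\alpha-F|\le\sqrt n\,R,\qquad |F(x)-F(x')|\le d(x,x')+R(x)+R(x').
\end{equation}

\begin{lemma}\label{lem:linear}
We have $\int R\,d\mu\le c\,\omega(\delta)$.
\end{lemma}

\begin{proof}
Join the standard frame to $\alpha$ in $k=\lceil\delta^{-1/2}\rceil$ steps of length at most $c/k$. By \eqref{eq:e} and \eqref{eq:frames}, $\int|F_\alpha-F|\,d\mu\le c/k+ck\delta\le c\sqrt\delta$. So $\phi_x(\xi)=f_\xi(x)-\langle\xi,F(x)\rangle$ satisfies
\begin{equation}\label{eq:L1}
\int_{\bX}\int_{S^{n-1}}|\phi_x|\,d\xi\,d\mu(x)\le c\sqrt\delta .
\end{equation}

Fix $x$, and let $e(\xi)$ be the minimum of $e_\alpha(x)$ over the frames with $u_1=\xi$. By \eqref{eq:e} and \eqref{eq:lower},
\[
|\phi_x(\xi')-\phi_x(\xi)|\le\sqrt n\,R(x)|\xi'-\xi|+|\xi'-\xi|^2+e(\xi).
\]
Choose $\xi_0$ with $|\phi_x(\xi_0)|=R(x)$. For an integer $K\ge2$ let $s_k=\frac1{2\sqrt n}(k/K)^{1/(n-1)}$. The spherical annuli $A_k=\{s_{k-1}<\dist(\cdot,\xi_0)\le s_k\}$, $1\le k\le K$, are disjoint and have measure at least $1/(cK)$. Choose a random geodesic from $\xi_0$, and random points $\xi_k$ on it such that $\xi_k$ is uniformly distributed in $A_k$. For every $j\le K$,
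\[
R(x)\le|\phi_x(\xi_j)|+\frac{R(x)}2+4\sum_{k=1}^K(s_k-s_{k-1})^2+\sum_{k=1}^Ke(\xi_k).
\]
Taking expectations and averaging over $j$ gives
\[
R(x)\le c\int_{S^{n-1}}|\phi_x|\,d\xi+c\sum_{k=1}^K(s_k-s_{k-1})^2+cK\int e_\alpha(x)\,d\alpha .
\]
The sum is at most $c/K$ if $n=2$, at most $c(\log K)/K$ if $n=3$, and at most $cK^{-2/(n-1)}$ if $n\ge4$. Take $K=\lceil\delta^{-1/2}\rceil$ in the first two cases and $K=\lceil\delta^{-(n-1)/(n+1)}\rceil$ in the third. Now integrate in $x$, using \eqref{eq:e} and \eqref{eq:L1}.
\end{proof}

\subsection{From distances to the flat norm}
Put $L=2\sqrt n+3$ and $\hat d=\min\{d,L\}$.

\begin{lemma}\label{lem:glue}
Let $\rho\colon\bX\to[0,\infty]$ be a Borel function with $\rho\ge R$ and
\begin{equation}\label{eq:rho}
\hat d(x,x')\le|F(x)-F(x')|+\rho(x)+\rho(x')\qquad\text{for all }x,x'\in\bX.
\end{equation}
Put $\varepsilon=\int\rho\,d(\mu+\|\partial T\|)$. Then $\dF(X,C)\le c\varepsilon$. If $\rho=0$ on $\partial C$, then also $\dF^\partial(X,C)\le c\varepsilon$.
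\end{lemma}

\begin{proof}
Let $A=\{\rho\le1\}$. If $A$ is empty, then $\varepsilon\ge\mu(\bX)$ and there is nothing to prove. On $A$ the right side of \eqref{eq:rho} is less than $L$. Together with \eqref{eq:lower} this gives
\[
\big|d(a,a')-|F(a)-F(a')|\big|\le\rho(a)+\rho(a')\qquad\text{for }a,a'\in A.
\]
Hence $d(x,y)=\inf_{a\in A}\big(d(x,a)+\rho(a)+|F(a)-y|\big)$ extends the two given metrics to a pseudometric on $\bX\sqcup\R^n$. Embed its metric quotient in $\ell^\infty$. If $\rho=0$ on $\partial C$, the two copies of $\partial C$ agree pointwise.

Let $\Phi\colon\bX\to\ell^\infty$ be $F$ followed by the embedding of $\R^n$, and let $q(x)=\|x-\Phi(x)\|$. Then $\Lip\Phi\le\sqrt n$ and $\min\{q,1\}\le\rho$. By \eqref{eq:degree}, $\Phi_\#T$ is the embedded copy of $\bb C$. Take $T_1=T\on\{q\le s\}$ as in (C3). Its support is bounded, and
\[
\M(T-T_1)\le\varepsilon,\qquad\int q\,d(\|T_1\|+\|\partial T_1\|)\le c\varepsilon .
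\]
Applying (C4) to $T_1$ gives $\mathcal F(T-\Phi_\#T)\le c\varepsilon$.
\end{proof}

\subsection{Smoothed slices}
Extend $F_\alpha$ by the identity, and $e_\alpha$ by zero, to the glued space $Y$. Let $\Omega=B(0,2L)\subset\R^n$ and $\tilde\mu=\mu+\leb^n\on(\Omega\setminus C)$. By \eqref{eq:m}, every bounded Borel $\psi\ge0$ satisfies
\begin{equation}\label{eq:change}
\int_\Omega\psi\le\int\psi\circ F_\alpha\,d\tilde\mu\le\int_\Omega\psi+\delta\sup\psi .
\end{equation}

Fix a scale $r\in(0,1]$ and a smooth probability density $\kappa\le cr^{-n}$ supported in $B(0,r)$. Let $\mathcal G$ consist of the functions $\hat d(z,\cdot)$, with $z$ in a countable dense subset of $Y$. For each frame $\alpha$ and each $y\in\R^n$ we adjoin to $Y$ a formal point $[y]_\alpha$, a smoothed preimage of $y$ under $F_\alpha$. We extend $g\in\mathcal G$ to these points by
\[
g([y]_\alpha)=(\bar g*\kappa)(y),
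\]
where $\bar g$ is defined by \eqref{eq:gbar} for the map $F_\alpha$. The formula $\hat d(a,b)=\min\{L,\sup_{g\in\mathcal G}|g(a)-g(b)|\}$ extends $\hat d$ to a pseudometric on the enlarged set. Both $g([y]_\alpha)$ and $(m_\alpha*\kappa)(y)$ are continuous in $(\alpha,y)$, by (C1) and \eqref{eq:m}. So all functions below are jointly Borel in their arguments.

\begin{lemma}\label{lem:smooth}
There are functions $l_{\alpha,i}$, $b_\alpha$, $\tau_{\alpha\beta}$ on $\R^n$ and $k_\alpha$ on $Y$, with values in $[0,L]$, such that
\begin{align}
\hat d([y]_\alpha,[y+\lambda u_i]_\alpha)&\le|\lambda|+l_{\alpha,i}(y),\label{eq:s1}\\
\hat d([y]_\alpha,[y']_\alpha)&\le c|y-y'|+b_\alpha(y)+b_\alpha(y'),\label{eq:s2}\\
\hat d(z,[F_\alpha(z)]_\alpha)&\le cr+k_\alpha(z),\label{eq:s3}\\
\hat d([y]_\alpha,[y]_\beta)&\le c(r+|\alpha-\beta|^2)+\tau_{\alpha\beta}(y).\label{eq:s4}
\end{align}
The function $l_{\alpha,i}$ is constant in the direction $u_i$, and each of
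\[
\int_{u_i^\perp}l_{\alpha,i},\qquad\int_\Omega b_\alpha,\qquad\int k_\alpha\,d\tilde\mu,\qquad\int_{\partial C}k_\alpha\,d\mathcal H^{n-1},\qquad\int_\Omega\tau_{\alpha\beta}
\]
is at most $c\delta$. Moreover $l_{\alpha,i}\le cr^{1-n}\delta$ on $\R^n$, and $k_\alpha\le cr^{1-n}\delta$ on $\partial C$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:BV}(1) gives $|\partial_{u_i}(\bar g*\kappa)|\le1+m_\alpha*\kappa$ and $|D\bar g|\le n(\leb^n+m_\alpha)$. So we may take
\[
l_{\alpha,i}(y)=\min\Big\{L,\int_\R(m_\alpha*\kappa)(y+su_i)\,ds\Big\}.
\]
We use the standard potential estimate for a locally $BV$ function $v$ at a Lebesgue point $y$, see \cite[Lemma 3.81]{AFP}:
\begin{equation}\label{eq:pot}
\fint_{B(y,s)}|v-v(y)|\le c\int_{B(y,s)}|y-y'|^{1-n}\,d|Dv|(y').
\end{equation}
Apply it to $\bar g*\kappa$ at two points, with $s$ twice their distance. This gives \eqref{eq:s2} with $b_\alpha=\min\{L,\,c\,|\cdot|^{1-n}*m_\alpha*\kappa\}$. The stated bounds on $l_{\alpha,i}$ and $b_\alpha$ follow from $m_\alpha(\R^n)=\delta$.

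Put $k_\alpha(z)=(\hat d(z,[F_\alpha(z)]_\alpha)-c_0r)_+$, with $c_0$ a large constant. By \eqref{eq:pot}, for almost every $y$ and all $g\in\mathcal G$,
\[
|\bar g(y)-\bar g*\kappa(y)|\le cr+cI(y),\qquad I(y)=\int_{B(y,r)}|y-y'|^{1-n}\,dm_\alpha(y'),
\]
and $\int I\le c\delta$. Thus $k_\alpha\le cI$ almost everywhere on $\R^n\setminus C$. With $A$ and $G$ from Lemma~\ref{lem:BV}(2), also $k_\alpha\circ G\le cI$ almost everywhere on $A$. Hence $\int k_\alpha\,d\tilde\mu\le c\delta$.

For $p\in\partial C$, the set $B(p,r)\setminus C$ fills at least half of the ball, and there $|\bar g-g(p)|\le r$. The Poincar\'e inequality for $\bar g$ on $B(p,r)$ therefore gives $k_\alpha(p)\le cr^{1-n}m_\alpha(B(p,r))$. This implies both bounds on $\partial C$.

Finally put $\tau_{\alpha\beta}(y)=\big(\hat d([y]_\alpha,[y]_\beta)-c_1(r+|\alpha-\beta|^2)\big)_+$, with $c_1$ large. Along the chain $[F_\alpha(z)]_\alpha$, $z$, $[F_\beta(z)]_\beta$, $[F_\alpha(z)]_\beta$, the estimates \eqref{eq:s3}, \eqref{eq:s2} and \eqref{eq:frames} give
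\[
\tau_{\alpha\beta}\circ F_\alpha\le k_\alpha+k_\beta+ce_\alpha+b_\beta\circ F_\alpha+b_\beta\circ F_\beta .
\]
Integrate against $\tilde\mu$ and use \eqref{eq:change}.
\end{proof}

\subsection{The estimate with identified boundaries}
Take $r=\delta^{1/n}$, so that $r^{1-n}\delta=r$. Given $x,x'\in\bX$, write $F(x)-F(x')=\ell v$ with $\ell\ge0$ and $|v|=1$. Move from $[F_\alpha(x)]_\alpha$ to $[F_\alpha(x')]_\alpha$ along the $n$ axes of $\alpha$. By \eqref{eq:s1}, \eqref{eq:s3} and \eqref{eq:lower},
\[
\hat d(x,x')\le\ell\sum_i|\langle v,u_i\rangle|+c\big(r+R(x)+R(x')\big)+k_\alpha(x)+k_\alpha(x').
\]
The frames with $|u_1-v|\le r$ have measure at least $r^{n-1}/c$, and for them the sum is at most $1+nr$. Average over these frames, and recall that $k_\alpha\le cr$ and $R=0$ on $\partial C$. It follows that \eqref{eq:rho} holds with
\[
\rho=c\Big(r+R+r^{1-n}\int k_\alpha\,d\alpha\Big)\ \text{ on }\bX\setminus\partial C,\qquad\rho=0\ \text{ on }\partial C,
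\]
the case of two boundary points being trivial. Lemmas~\ref{lem:linear} and~\ref{lem:smooth} give $\int\rho\,d\mu\le cr$, since $\omega(\delta)\le c\delta^{1/n}$. By Lemma~\ref{lem:glue}, $\dF^\partial(X,C)\le c\delta^{1/n}$. For $n=2$ this also proves the bound on $\dF$.

\subsection{The intrinsic flat estimate}
Let $n\ge3$ and take $r=\delta^{2/(n+1)}$. The gain comes from joining two points by two segments that meet at an angle of order $t$. This costs only $t^2$ in length.

\emph{Step 1: broken lines.} For $t\in[\sqrt r,1]$ put
\[
\Psi^t_\alpha=\fint_{|\gamma-\alpha|\le2t}(\tau_{\alpha\gamma}+b_\gamma)\,d\gamma,\qquad\text{so that}\qquad\int_\Omega\Psi^t_\alpha\le c\delta .
\]
Suppose $|\alpha-\beta|\le t$. Average the chain $[w]_\alpha$, $[w]_\gamma$, $[w']_\gamma$, $[w']_\beta$ over $|\gamma-\alpha|\le t$. By \eqref{eq:s2} and \eqref{eq:s4},
\begin{equation}\label{eq:switch}
\hat d([w]_\alpha,[w']_\beta)\le c\big(|w-w'|+t^2+\Psi^t_\alpha(w)+\Psi^t_\beta(w')\big).
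\end{equation}
For $x\in\bX$ and $|\lambda|\le L$ define
\[
\Lambda_t(x,\alpha,\lambda)=k_\alpha(x)+l_{\alpha,1}(F_\alpha(x))+\Psi^t_\alpha(F_\alpha(x)+\lambda u_1).
\]

Let $y,y'\in\R^n$ with $y'-y=\ell v$, where $0<\ell\le L$ and $|v|=1$. Choose $w$ uniformly in the solid cylinder of radius $t\ell/12$ whose axis is the middle third of $[y,y']$. Write $w=y+\lambda u=y'-\lambda'u'$ with unit vectors $u,u'$ and $\lambda,\lambda'\in(0,\ell]$. Choose $\alpha$ uniformly among the frames with first vector $u$. Let $\beta$ be its image under the smallest rotation taking $u$ to $u'$. Then $|\alpha-\beta|\le t$ and $\lambda+\lambda'\le\ell+ct^2$. Polar coordinates show that each of $(\alpha,\lambda)$ and $(\beta,\lambda')$ has
\begin{equation}\label{eq:density}
\text{density at most $c\,\ell^{-1}t^{1-n}$, supported in $\{|u_1-v|\le t\}\times[0,\ell]$.}
\end{equation}
For $x,x'\in\bX$ consider the chain
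\[
x,\quad[F_\alpha(x)]_\alpha,\quad[F_\alpha(x)+\lambda u]_\alpha,\quad[F_\beta(x')-\lambda'u']_\beta,\quad[F_\beta(x')]_\beta,\quad x'.
\]
By \eqref{eq:s1}, \eqref{eq:s3}, \eqref{eq:switch} and \eqref{eq:lower}, every outcome satisfies
\begin{multline}\label{eq:broken}
\hat d(x,x')\le|F(x)-F(x')|+c\big(t^2+R(x)+R(x')+|y-F(x)|+|y'-F(x')|\big)\\
+c\big(\Lambda_t(x,\alpha,\lambda)+\Lambda_t(x',\beta,-\lambda')\big).
\end{multline}

\emph{Step 2: general pairs.} Put
\[
H_t(x)=t^{1-n}\int\sup_{0<\ell\le L}\Big(\fint_{-\ell}^{\ell}\Lambda_t(x,\alpha,\lambda)^{1/2}\,d\lambda\Big)^2d\alpha .
\]
Apply the $L^2$ maximal inequality to $(\Psi^t_\alpha\mathbf 1_\Omega)^{1/2}$ on the lines parallel to $u_1$. With \eqref{eq:change} and Lemma~\ref{lem:smooth} this gives
\begin{equation}\label{eq:H}
\int H_t\,d\mu\le ct^{1-n}\delta .
\end{equation}
By \eqref{eq:density} and the Cauchy--Schwarz inequality, $\Lambda_t(x,\alpha,\lambda)^{1/2}$ has expectation at most $cH_t(x)^{1/2}$, and likewise for $x'$. So for some outcome the last line of \eqref{eq:broken} is at most $c(H_t(x)+H_t(x'))$. Take $y=F(x)$, and $y'\ne y$ within distance $r$ of $F(x')$. We obtain
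\begin{equation}\label{eq:int}
\hat d(x,x')\le|F(x)-F(x')|+c\big(t^2+R(x)+R(x')+H_t(x)+H_t(x')\big).
\end{equation}

\emph{Step 3: boundary points.} Estimate \eqref{eq:H} does not control $H_t$ on $\partial C$, so we replace it there. Let $\nu$ be a Borel choice of outer unit normals on $\partial C$, and put
\[
H'_t(p)=t^{1-n}\iint_{|\lambda|\le L}\Lambda_t(p,\alpha,\lambda)\,|\langle u_1,\nu(p)\rangle|\,d\lambda\,d\alpha .
\]
The projection $\partial C\to u_1^\perp$ has Jacobian $|\langle u_1,\nu\rangle|$, and almost every fibre has at most two points. Since $F_\alpha(p)=p$, Lemma~\ref{lem:smooth} gives
\begin{equation}\label{eq:H'}
\int_{\partial C}H'_t\,d\mathcal H^{n-1}\le ct^{1-n}\delta .
\end{equation}

Let $y(x)$ be the point nearest to $F(x)$ in the convex set $\{y:B(y,r)\subset C\}$. For integers $j\ge0$ with $2^{-j}\ge r$ let
\[
X_j=\{x\in\bX:2^{-j-1}<\dist(y(x),\partial C)\le2^{-j}\}.
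\]
These sets partition $\bX$. By \eqref{eq:m}, $\mu(X_j)\le c2^{-j}$ and $\int|y(x)-F(x)|\,d\mu\le cr$.

Let $x\in X_j$ and $p\in\partial C$. Apply Step 1 with $y=y(x)$ and $x'=y'=p$. On the axis of the cylinder we have $\langle p-w,\nu(p)\rangle\ge2^{-j}/6$. By symmetry this inequality holds with probability at least $\frac12$, and we condition on it. Then \eqref{eq:density} remains valid, and $\langle u',\nu(p)\rangle\ge2^{-j}/(6\ell)$. Hence $\Lambda_t(p,\beta,-\lambda')$ has expectation at most $c2^jH'_t(p)$. Choosing an outcome as in Step 2 gives
\begin{equation}\label{eq:bdry}
\hat d(x,p)\le|F(x)-p|+c\big(t^2+R(x)+|y(x)-F(x)|+H_t(x)+2^jH'_t(p)\big).
\end{equation}

\emph{Step 4: conclusion.} Put $t_j=(4^j\delta)^{1/(n+1)}$. Then $t_0=\sqrt r$, and $t_j\le1$ because $4^j\le r^{-2}\le\delta^{-1}$. By \eqref{eq:int} with $t=t_0$ and \eqref{eq:bdry} with $t=t_j$, condition \eqref{eq:rho} holds for
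\[
\rho(x)=\begin{cases}c\big(t_j^2+R(x)+|y(x)-F(x)|+H_{t_0}(x)+H_{t_j}(x)\big)&x\in X_j\setminus\partial C,\\[2pt]
c\sum_j2^jH'_{t_j}(x)&x\in\partial C.\end{cases}
\]
Note that $\mu(\partial C)=0$ and $2^jt_j^{1-n}\delta=2^{-j}t_j^2=r\,2^{-j(n-3)/(n+1)}$. So Lemma~\ref{lem:linear}, \eqref{eq:H} and \eqref{eq:H'} give
\[
\int\rho\,d(\mu+\|\partial T\|)\le c\,\omega(\delta)+cr\sum_{0\le j\le\log_2(1/r)}2^{-j(n-3)/(n+1)}\le c\,\omega(\delta).
\]
Lemma~\ref{lem:glue} now yields $\dF(X,C)\le c\,\omega(\delta)$. \qed

\section{Examples and open questions}\label{sec:ex}

The following three examples prove the optimality claimed in Theorem~\ref{thm:C}. After translating and scaling, we assume $B(0,10a)\subset C\subset B$ for some $a>0$. The parameter $\varepsilon>0$ is small.

\begin{example}[The exponent $1/n$]
Fix $p\in\partial C$. Let $d'$ be the length metric on $C$ with weight $2$ on $B(p,\varepsilon)$ and weight $1$ elsewhere, and let $X=X(d')$. Then $\delta\le c\varepsilon^n$. We claim that for $x\in B(0,a)$,
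\[
d(p,x)=\min_{q\in\partial C}\big(|p-q|+d'(q,x)\big)\ge|p-x|+\varepsilon/c .
\]
If $|q-p|\le\varepsilon/2$, then $d'(q,x)\ge|q-x|+\varepsilon/2$. Otherwise let $\theta$ be the angle between $q-p$ and $x-p$. If $\theta\ge a$, then $|p-q|+|q-x|\ge|p-x|+\frac\varepsilon2(1-\cos a)$. If $\theta<a$, the ray from $p$ through $q$ is in the interior of $C$ at distance $|p-x|+a$ from $p$, so $|p-q|>|p-x|+a$. This proves the claim.

Embed $X$ and $C$ in a space $Z$ so that they agree on $\partial C$. Extend the coordinate functions of $X$ to $1$-Lipschitz functions $\pi_i$ on $Z$. On the copy of $C$ they are again the coordinates, as one sees along chords parallel to the axes. With $g=\min\{d_Z(p,\cdot),4\}$ we get
\[
c\,\mathcal F(\bb X-\bb C)\ge(\bb X-\bb C)(g,\pi)=\int_C\big(d(p,x)-|p-x|\big)\,dx\ge\varepsilon/c .
\]
Thus $\dF^\partial(X,C)\ge\varepsilon/c$.
\end{example}

To bound $\dF$ from below we use the quantity
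\[
\Delta=d(x_1,x_3)^2+d(x_2,x_4)^2-\sum_{i\bmod4}d(x_i,x_{i+1})^2,
\]
which is nonpositive for any four points of Euclidean space.

\begin{lemma}\label{lem:quad}
Let $X=(C,d,\bb C)$, where $\frac12|x-y|\le d(x,y)\le2|x-y|$. Suppose there are random points $x_1,\dots,x_4\in X$, each with Lebesgue density at most $c_0$, for which always $\Delta\ge\eta$. Then $\dF(X,C)\ge\eta/(cc_0)$.
\end{lemma}

\begin{proof}
Embed $X$ and $C$ in a space $Z$. Let $g=\min\{\dist_Z(\cdot,C),1\}$, and extend the coordinates of $X$ to $2$-Lipschitz functions $\pi_i$. Comparison with nearest points in $C$ gives $\Delta\le c\sum_ig(x_i)$. Taking expectations,
\[
\eta\le cc_0\int_Xg\,d\leb^n=cc_0\,(\bb X-\bb C)(g,\pi)\le cc_0\,\mathcal F(\bb X-\bb C).\qedhere
\]
\end{proof}

\begin{example}[The exponent $2/(n+1)$]
Let $d'$ be the length metric with weight $1+\varepsilon$ on $B(0,\varepsilon)$ and weight $1$ elsewhere, and let $X=X(d')$. Then $\delta\le c\varepsilon^{n+1}$, and $d=d'$ on $B(0,a)$. Consider a square $v,w,-v,-w$ with $v\perp w$ and $|v|=|w|\in[a/2,a]$. Its sides keep their Euclidean length. A path from $v$ to $-v$ that meets $B(0,\varepsilon/2)$ has $d'$-length at least $2|v|+\varepsilon^2$. Any other path has length at least $2(|v|^2+\varepsilon^2/4)^{1/2}$. So $\Delta\ge\varepsilon^2/c$. Lemma~\ref{lem:quad}, applied to a randomly rotated and scaled square, gives $\dF(X,C)\ge\varepsilon^2/c$.
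\end{example}

\begin{example}[The exponent $1/2$ in the plane]
Here the tangent norms will be Radon to first order. Identify $\R^2$ with $\mathbb C$, and choose $\psi\in C_c^\infty(\operatorname{int}C;\mathbb C)$ with $\psi(z)=z^2/2$ on $B(0,3a)$. With the Wirtinger derivatives $\partial$ and $\bar\partial$, put
\[
\phi_\theta=\operatorname{Re}\big(e^{5i\theta}\partial\psi-e^{3i\theta}\bar\partial\psi\big),\qquad g_\theta(z)=\operatorname{Re}(\bar ze^{i\theta})+\varepsilon\phi_\theta(z),
\]
and let $d(z,z')=\max_\theta|g_\theta(z)-g_\theta(z')|$. This metric is $(1+c\varepsilon)$-bi-Lipschitz to the Euclidean one and agrees with it on $\partial C$. So $X=(C,d,\bb C)$ is a filling.

The derivative of $\phi_\theta$ in the direction $e^{i\theta}$ is $\operatorname{Re}(e^{6i\theta}\partial^2\psi-e^{2i\theta}\bar\partial^2\psi)$, which changes sign when $\theta$ increases by $\pi/2$. Hence, for $|s|\le\pi$,
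\[
\det(dg_\theta,dg_{\theta+\pi/2+s})\le\cos s+c\varepsilon|s|+c\varepsilon^2\le1+c\varepsilon^2 .
\]
At each point, the dual unit ball of the metric differential is the convex hull of the $dg_\theta$. Therefore $\delta\le c\varepsilon^2$.

On $B(0,2a)$ the metric $d$ comes from a norm in which $e^{i\theta}$ has length $1+\varepsilon\cos6\theta+O(\varepsilon^2)$. For $z\in B(0,a)$, the parallelogram with vertices $z\pm a$ and $z\pm ae^{i\pi/3}$ thus has $\Delta=24a^2\varepsilon+O(\varepsilon^2)$. Lemma~\ref{lem:quad} with random $z$ gives $\dF(X,C)\ge\varepsilon/c$.
\end{example}

We leave two questions open.

\begin{question}
Can the logarithm in Theorem~\ref{thm:C} be removed when $n=3$?
\end{question}

\begin{question}
Does Theorem~\ref{thm:B} hold in dimensions $n\ge3$?
\end{question}

Already the inequality in the second question is a form of Busemann's problem on the minimality of flat discs in normed spaces, see \cite[Question 4.1]{Iva}. We do not resolve it. Proposition~\ref{prop:rigid} holds in all dimensions, and it reduces the equality case to showing that the exposed points of $B$ are admissible for $\|T\|^b$.

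\end{document}
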